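# Fundamental groups, second homotopy groups and Betti numbers of all orbits of real forms in complex flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altomani, Medori and Nacinovich showed that the fundamental group of an orbit $M$ of a real form in a complex flag manifold is a finite-index subgroup of that of a real flag manifold. We determine its isomorphism type for every orbit and list all groups that occur. We then give closed formulas for $\pi_2(M)$ and for all Betti numbers of $M$. Finally, we classify the real forms all of whose orbits are formal.

## 1. Introduction

Let $\hat G$ be a simply connected complex semisimple group, $G$ a real form, and $M$ a $G$-orbit in a flag manifold of $\hat G$. Orbits factor over the simple ideals of $\mathfrak g$, so **we assume that $\mathfrak g$ is simple**. Cohomology has real coefficients.

By [AMN2, §3], the isotropy group of $M$ is a semidirect product of a contractible group and a reductive group $L$. The algebra $\mathfrak l$ is a real form of a Levi subalgebra of $\hat{\mathfrak g}$, and $L=Z_G(\mathfrak z)$, where $\mathfrak z$ is the centre of $\mathfrak l$. Choose a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ compatible with $\mathfrak l$. Then
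$$M\simeq K/K_L,\qquad K_L=K\cap L .$$
Let $\hat M\simeq K/K_L^0$ be the finite cover of $M$ with connected isotropy. Every real flag manifold is such an orbit, and every Cartan subalgebra occurs as an $\mathfrak l$.

### Previous results

Open orbits are simply connected [Wo]. For general orbits, [AMN1, §8] constructs a fibration $M\to M'$ over a real flag manifold. It describes $\pi_1(M)\subset\pi_1(M')$ as the preimage of a component group. The published version [AMN2] also treats $H_1(M)$ and Euler characteristics.

More is known for real flag manifolds:

- a presentation of $\pi_1$ [Wi], a cellular chain complex [Ko], and $H^2$ [dBS];
- the rational cohomology for $SL(n,\mathbb R)$ [He] and for full flags of split groups [CK];
- Poincaré polynomials for split forms, obtained recently with computer assistance [LR].

For the rational homotopy of complex flag manifolds see [Du]. I know of no earlier classification of the groups $\pi_1(M)$, and of no closed formula for $\pi_2$ or for all Betti numbers of general orbits. As far as I know, Theorem C is new in this generality even for real flag manifolds.

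### The groups $\pi_1$ and $\pi_2$

Let $\Pi$ be the set of simple restricted roots, $\Pi_1$ the subset of those of multiplicity one, and $\Gamma\subset\Pi_1$ the subdiagram of long ones. For $\mathfrak g_{2(2)}$ take $\Gamma=\Pi$, regarded as $A_2$. The tables of multiplicities give:

| $\mathfrak g$ | $\Gamma$ |
|---|---|
| split of type $A,D,E$ | the whole diagram |
| $\mathfrak{so}(p,q)$, $p>q\ge3$ | $A_{q-1}$ |
| $\mathfrak g_{2(2)},\mathfrak f_{4(4)},\mathfrak e_{6(2)},\mathfrak e_{7(-5)},\mathfrak e_{8(-24)}$ | $A_2$ |
| Hermitian of tube type | $A_1$ |
| all others | $\emptyset$ |

We have $\Pi_1=\Gamma$ unless $\mathfrak g$ is split of type $B$, $C$ or $F$.

Let $E(\Gamma)$ be the group with generators $\tau_\alpha$, $\alpha\in\Gamma$, in which adjacent generators invert each other under conjugation and the others commute. Thus $E(A_1)=\mathbb Z$ and $E(A_2)=Q_8$. By [Wi], $E(\Gamma)$ is the fundamental group of the split full flag manifold of type $\Gamma$, so it has order $2^{|\Gamma|+1}$ when $|\Gamma|\geq2$.

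After conjugation, $Z_G(\mathfrak z\cap\mathfrak p)$ is the Levi factor $L_J$ of a standard real parabolic subgroup, with simple roots $J\subset\Pi$. Write $|\pi_0(L)|=2^r$; this component group is computed in [AMN1, §7].

**Theorem A.**

1. If $\Gamma=\emptyset$ or $J\cap\Gamma\ne\emptyset$, then $\pi_1(M)\cong\mathbb Z_2^{\,r}$.
2. If $J\cap\Gamma=\emptyset$ and $|\Gamma|=1$, then $\pi_1(M)\cong\mathbb Z\times\mathbb Z_2^{\max(r-1,0)}$.
3. If $J\cap\Gamma=\emptyset$ and $|\Gamma|\ge2$, then $\pi_1(M)\cong E(\Gamma)\times\mathbb Z_2^{\,r-|\Gamma|}$, with one exception. The exception is $\mathfrak g=\mathfrak{so}(p,q)$ with $p>q$, $p+q$ odd, and $\mathfrak l$ of real rank $q-1$. There $\pi_1(M)$ is $E(A_{q-2})$ if $q\ge4$ and $\mathbb Z_4$ if $q=3$.

The groups that occur are exactly $\mathbb Z_2^k$ and $\mathbb Z\times\mathbb Z_2^k$ for $k\ge0$, the groups $E(\Gamma)$ for connected simply laced Dynkin diagrams of rank $\ge2$, $E(A_n)\times\mathbb Z_2$ for $n\ge2$, $Q_8\times\mathbb Z_2^2$, and $\mathbb Z_4$. Only $\mathbb Z_4$ is not the fundamental group of a real flag manifold.

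**Theorem B.** We have $\pi_2(M)\cong\mathbb Z^{a}\oplus\mathbb Z_2^{\,b}$, where:

- $a$ is the dimension of the centre of $\mathfrak k\cap\mathfrak l$, decreased by one if $\mathfrak g$ is Hermitian and $\pi_1(M)$ is finite;
- $b$ is the number of simple ideals of $\mathfrak l$ whose own diagram $\Gamma$ has at least two nodes, decreased by one if one of these ideals has a root that is long in $\hat{\mathfrak g}$.

### Cohomology

Let $\mathfrak h$ be a maximally compact Cartan subalgebra of $\mathfrak l$, compatible with the Cartan decomposition. Put
$$\mathfrak s=\mathfrak h\cap\mathfrak k,\qquad m=\dim\mathfrak s,\qquad W=N_{K_L}(\mathfrak s)/Z_{K_L}(\mathfrak s).$$
Let $\mathfrak t\supset\mathfrak s$ be a Cartan subalgebra of $\mathfrak k$.

Let $I\subset S=\mathbb R[\mathfrak s]$ be the ideal generated by the restrictions of the $K$-invariant polynomials on $\mathfrak k$ of positive degree. Let $D$ be the multiset of degrees of its minimal generators, and $D_K$ the multiset of degrees of $K$. Then $D\subset D_K$, and $D$ depends only on the conjugacy class of $\mathfrak h$ in $\mathfrak g$.

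Write $[n]=\{1,\dots,n\}$ and $2[n]=\{2,4,\dots,2n\}$; unions are unions of multisets. Clearly $D=D_K$ if $\mathfrak s=\mathfrak t$, and $D=2[m]$ if $\mathfrak k$ is semisimple and $m\le1$. Tables 1 and 2 cover all other cases.

**Table 1.** Here $p\ge q$, and $x,u,v$ are tuples of coordinates of lengths $b,c,d$. The second column gives the weights of $\mathfrak s$ on the standard representations of $\mathfrak k$; the symbol $0$ stands for any number of zero weights.

| $\mathfrak g$ | weights | $D$ |
|---|---|---|
| $\mathfrak{sl}(n,\mathbb R)$ | $(\pm x,0)$ | $2[b]$ |
| $\mathfrak{su}(p,q)$ | $(x,u)$, $(x,v)$, with total sum zero | $[q]\cup[c]$, with one $1$ removed |
| $\mathfrak{sp}(p,q)$ | $(\pm x,\pm u)$, $(\pm x,\pm v)$ | $2[q]\cup2[c]$ |
| $\mathfrak{sp}(n,\mathbb R)$, $\mathfrak{so}^*(2n)$ | $(\pm x,u,0)$ | $\{\text{odd }k\in[c]\}\cup2[b+\lfloor c/2\rfloor]$ |
| $\mathfrak{so}(p,q)$ | $(\pm x,\pm u,0)$, $(\pm x,\pm v,0)$ | $2[b+d]\cup2[c]$, modified as below |

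For $\mathfrak{so}(p,q)$, replace one entry $2(b+d)$ by $b+d$ if $q=2(b+d)$. If $p=2(b+c)$ and $0<2b<q$, also adjoin $b+c$, and call $\mathfrak h$ **special**.

**Table 2.** Entries have the form $m:D$. The eight starred classes are also called **special**.

| $\mathfrak g$ | classes |
|---|---|
| $\mathfrak f_{4(-20)}$ | $3:\{2,4,6\}$ |
| $\mathfrak f_{4(4)}$ | $3^*$ (long real root)$:D_K$; $3$ (short real root)$:\{2,2,4\}$; $2:\{2,2\}$ |
| $\mathfrak e_{6(6)}$ | $3:\{2,4,6\}$; $2:\{2,4\}$ |
| $\mathfrak e_{6(2)}$ | $5^*:D_K$; $4:\{2,2,3,4\}$; $3:\{2,2,3\}$; $2:\{2,3\}$ |
| $\mathfrak e_{6(-14)}$ | $5:\{1,2,4,5,6\}$; $4:\{1,2,4,6\}$ |
| $\mathfrak e_{7(7)}$ | $6^*:D_K$; $5^*:\{2,3,4,5,6,8\}$; $4:2[4]$ or $\{2,3,4,6\}$; $3:2[3]$ or $\{2,3,4\}$; $2:2[2]$ |
| $\mathfrak e_{7(-5)}$ | $6^*:D_K$; $5:\{2,2,4,6,6\}$; $4:\{2,2,4,6\}$; $3:\{2,4,6\}$ |
| $\mathfrak e_{7(-25)}$ | $6:\{1,2,5,6,8,12\}$; $5:\{1,2,6,8,12\}$; $4:\{2,6,8,12\}$ |
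| $\mathfrak e_{8(8)}$ | $7^*:D_K$; $6^*:\{2,4,6,8,8,10,12\}$; $5:\{2,4,6,8,8\}$; $m\le4:2[m]$ |
| $\mathfrak e_{8(-24)}$ | $7^*:D_K$; $6:\{2,2,6,8,10,12\}$; $5:\{2,2,6,8,12\}$; $4:\{2,6,8,12\}$ |

For $\mathfrak e_{7(7)}$, the alternative $2[m]$ holds when the weights of $\mathfrak s\subset\mathfrak{su}(8)$ on $\mathbb C^8$ are stable under negation.

Each special class has a character $\chi:W\to\{\pm1\}$, defined in §§5 and 7, and two polynomials $\Phi_\chi,\Delta_\chi$. To list them, put
$$\langle k_1,k_2,\dots\,;\,l_1,l_2,\dots\rangle=\prod_i(1-t^{k_i})\prod_j(1-\chi t^{l_j}),$$
and let $g_{b,d}$ be the Gaussian binomial coefficient $\binom{b+d}{b}$ in the variable $t^2$.

**Table 3.**

| class | $\Phi_\chi(t)$ | $\Delta_\chi(t)$ |
|---|---|---|
| $\mathfrak{so}(p,q)$, $q$ odd | $(1+\chi t^b)g_{b,d}+\chi t^cg_{b-1,d}$ | $\langle2[b-1],2[c-1],2[d];\,b,c\rangle$ |
| $\mathfrak{so}(p,q)$, $q$ even | $g_{b,d}+\chi t^bg_{b,d-1}+(\chi t^c+\chi t^d+t^{c+d})g_{b-1,d}$ | $\langle2[b-1],2[c-1],2[d-1];\,b,c,d\rangle$ |
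| $\mathfrak f_{4(4)}$ | $1+\chi t+\chi t^3$ | $\langle2;\,1,3\rangle$ |
| $\mathfrak e_{6(2)}$ | $(1+\chi t)(1+\chi t^2+\chi t^3)$ | $\langle2,3;\,1,2,3\rangle$ |
| $\mathfrak e_{7(-5)}$ | $(1+\chi t)(1+\chi t^3+\chi t^5)$ | $\langle2,4,6;\,1,3,5\rangle$ |
| $\mathfrak e_{8(-24)}$ | $(1+\chi t)(1+\chi t^5+\chi t^9)$ | $\langle2,6,8,12;\,1,5,9\rangle$ |
| $\mathfrak e_{7(7)}$, $m=6$ | $1+t^4+t^6+t^8+\chi(t^2+t^3+t^4+t^6)$ | $\langle2,3,4;\,2,3,4\rangle$ |
| $\mathfrak e_{8(8)}$, $m=7$ | $1+t^6+t^{10}+t^{12}+\chi(t^3+t^5+t^7+t^9)$ | $\langle2,4,6,8;\,3,5,7\rangle$ |
| $\mathfrak e_{7(7)}$, $m=5$ | $\sum_{k=0}^6(\chi t)^k+\sum_{k=1}^4(\chi t^2)^k+\chi t^4$ | $\langle2,4;\,1,2,4\rangle$ |
| $\mathfrak e_{8(8)}$, $m=6$ | $\sum_{k=0}^6(\chi t^2)^k+\chi t^4\sum_{k=0}^3(\chi t^2)^k+\chi t^6$ | $\langle2,4,6;\,2,4,6\rangle$ |

Finally put $\kappa(t)=\prod_{e\in D}(1-t^e)$ and $\Lambda(t)=\prod_{e\in D_K\setminus D}(1+t^{2e-1})$.

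**Theorem C.** The multiset $D$ is as stated in Tables 1 and 2.

1. If $\mathfrak h$ is not special, then $M$ and $\hat M$ are formal. The algebra $H^*(M)$ is the tensor product of $(S/I)^W$, with degrees doubled, and an exterior algebra on generators of degrees $2e-1$, $e\in D_K\setminus D$. The Poincaré polynomial is
$$P_M(t)=\frac{\Lambda(t)}{|W|}\sum_{w\in W}\frac{\kappa(t^2)}{\det(1-t^2w)} .$$
2. If $\mathfrak h$ is special, then $\hat M$ is not formal, and
$$P_M(t)=\frac{\Lambda(t)}{|W|}\sum_{w\in W}\frac{(1+t)\,\Phi_{\chi(w)}(t^2)\,\Delta_{\chi(w)}(t^2)-\kappa(t^2)}{t\,\det(1-t^2w)} .$$

**Corollary D.** All $G$-orbits in all flag manifolds of $\hat G$ are formal if and only if $\mathfrak g$ is none of
$$\mathfrak{so}(p,q)\ \ (p\text{ even},\ p\ge q\ge3),\quad\mathfrak f_{4(4)},\ \mathfrak e_{6(2)},\ \mathfrak e_{7(7)},\ \mathfrak e_{7(-5)},\ \mathfrak e_{8(8)},\ \mathfrak e_{8(-24)}.$$

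For special $\mathfrak h$ we do not tabulate the cup product, and we decide the formality of $M$ itself only when $L$ is connected.

## 2. Proof of Theorem A

Let $M_J=G/L_J$, which is homotopy equivalent to a real flag manifold. We use two known facts.

- [Wi] The group $\pi_1(M_J)$ has generators $\tau_\alpha$, $\alpha\in\Pi_1$. Its defining relations are $\tau_\alpha=1$ for $\alpha\in J$, and $\tau_\beta^{-1}\tau_\alpha\tau_\beta=\tau_\alpha^{\epsilon}$ with $\epsilon=(-1)^{\langle\alpha,\beta^\vee\rangle}$.
- [AMN1, §7] We have $\pi_0(L_J)\cong\mathbb Z_2^{|\Pi_1\setminus J|}$. The boundary map $\partial:\pi_1(M_J)\to\pi_0(L_J)$ is onto and sends $\tau_\alpha$ to the class of $\exp(\pi i\alpha^\vee)$.

Across a simple or triple bond, the relations give $\tau_\alpha^2=\tau_\beta^{-2}$. Across a double bond with $\beta$ short, they say that $\tau_\alpha$ and $\tau_\beta$ commute and $\tau_\beta^2=1$. The long simple roots form a connected subdiagram, and so do the short ones. Hence
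$$\pi_1(M_J)\cong\begin{cases}\mathbb Z_2^{|\Pi_1\setminus J|}&\text{if }\Gamma=\emptyset\text{ or }J\cap\Gamma\neq\emptyset,\\ E(\Gamma)\times\mathbb Z_2^{\,k},\quad k=|\Pi_1\setminus(\Gamma\cup J)|,&\text{otherwise.}\end{cases}\tag{1}$$

We apply the fibration argument of [AMN1] with base $M_J$. The group $K_L$ is the centralizer of the torus $\exp(\mathfrak z\cap\mathfrak k)$ in $K\cap L_J$. In a connected compact group, the centralizer of a torus is connected and has simply connected quotient. So $\pi_0(L)$ injects into $\pi_0(L_J)$, the components of $L_J/L$ are simply connected, and
$$\pi_1(M)=\partial^{-1}(\pi_0(L))\subset\pi_1(M_J).\tag{2}$$
In the first case of (1), $\partial$ is an isomorphism. This proves part 1.

Now suppose $\Gamma\neq\emptyset$ and $J\cap\Gamma=\emptyset$. Then $L\subset L_*:=L_{\Pi\setminus\Gamma}$ and $\pi_1(G/L_*)=E(\Gamma)$. By (2), $\pi_1(M)$ contains all $\tau_\alpha^2$. Its projection to $E(\Gamma)$ is therefore the preimage of the image of $\pi_0(L)$ in $\pi_0(L_*)$.

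**Part 2.** If $k=0$, then $\pi_1(M)$ has finite index in $\mathbb Z$ and $r\le1$. Otherwise $G=Sp(n,\mathbb R)$ and $L_*=GL(n,\mathbb R)$. In that case $L$ is a product of $r$ real general linear groups and some complex ones. So the projection of $\pi_1(M)\subset\mathbb Z\times\mathbb Z_2^k$ to $\mathbb Z$ is onto exactly when $r\ge1$. Since $\pi_1(M)/(2\mathbb Z\times0)$ has order $2^r$, the torsion subgroup has order $2^{\max(r-1,0)}$.

**Part 3.** Suppose first that $L$ meets every component of $L_*$, so that $\pi_1(M)$ projects onto $E(\Gamma)$. Choose a retraction $\varrho$ of $\mathbb Z_2^k$ onto $Z=\pi_1(M)\cap\mathbb Z_2^k$. Then $(e,z)\mapsto(e,\varrho z)$ is an isomorphism $\pi_1(M)\to E(\Gamma)\times Z$. Since $|\pi_1(M)|=2^{r+1}$, this gives the stated group.

If $\mathfrak l$ contains a maximally split Cartan subalgebra of $\mathfrak l_*$, then $L$ does meet every component [Kn, Prop. 7.90]. This always happens in types $A,D,E,G$. Indeed, there a maximally split Cartan subalgebra has no real roots in $\mathfrak l_*$, so all Cartan subalgebras of $\mathfrak l_*$ are conjugate.

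For the remaining types, note that the kernel of the adjoint action of $L_*$ on $\mathfrak l_*$ centralizes $\mathfrak z$, and so lies in $L$. For $\mathfrak f_{4(4)}$, this action factors through the connected group $PGL(3,\mathbb R)$. So again $L$ meets every component.

For $\mathfrak{so}(p,q)$ with $p>q$ and $p+q$ odd, we have $\mathfrak l_*=\mathbb R^{q-1}\oplus\mathfrak{so}(n,1)$ with $n=p-q+1$ even. The adjoint action factors through $SO(n,1)$. The only case left is that $\mathfrak l$ has real rank $q-1$.

In that case $L_J=L_*$. The image of $L$ lies in a compact form of a connected complex Levi subgroup, hence in $SO(n,1)^0$. Therefore $\pi_0(L)$ is the kernel of $\pi_0(L_*)\to\pi_0(SO(n,1))$.

For $\alpha_j=e_j-e_{j+1}$, the element $\exp(\pi i\alpha_j^\vee)$ acts by $-1$ on the hyperbolic planes numbered $j$ and $j+1$, and trivially on their orthogonal complement. It maps to the nonidentity component of $SO(n,1)$ exactly when $j=q-1$. Thus $\pi_1(M)$ is the index-two subgroup $\langle\tau_{\alpha_1},\dots,\tau_{\alpha_{q-2}}\rangle$ of $E(A_{q-1})$. For $q=3$ it is $\mathbb Z_4\subset Q_8$. For $q\ge4$ it is a quotient of $E(A_{q-2})$ of the same order.

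This exceptional case occurs: take $\mathfrak l$ to be $\mathbb R^{q-1}$ plus a compact Cartan subalgebra of $\mathfrak{so}(n,1)$. By (1), the other listed groups are exactly the fundamental groups of real flag manifolds of simple groups. ∎

## 3. Proof of Theorem B

Since $\pi_2(G)=0$, we have $\pi_2(M)=\ker(\pi_1(L)\to\pi_1(G))$. By the classification, $\pi_1(G)$ is $\mathbb Z$ for Hermitian $\mathfrak g$, is $\mathbb Z_2$ if $|\Gamma|\ge2$, and is trivial otherwise. The rank of $\pi_1(L)$ is the dimension of the centre of $\mathfrak k\cap\mathfrak l$. The cokernel of $\pi_1(L)\to\pi_1(G)$ has finite index in $\pi_1(M)$. This gives $a$.

The derived group of a Levi subgroup of $\hat G$ is simply connected. So $[L^0,L^0]=\prod L_i$, where each $L_i$ has simple Lie algebra and simply connected complexification. The quotient $L^0/[L^0,L^0]$ is connected abelian. Hence the torsion of $\pi_1(L)$ is the sum of those $\pi_1(L_i)$ that equal $\mathbb Z_2$.

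Fix such an $L_i$. We use [AT, §3]: a real form of a simply connected simple group has a nonlinear double cover if and only if some Cartan subalgebra has a long real root $\alpha$, and the cover is then nontrivial over the corresponding $SL(2,\mathbb R)$. Thus $\pi_1(L_i)$ is generated by the circle $SO(2)$ of a real root $\alpha$ that is long in $\mathfrak l_i$. If $\alpha$ is long in $\hat{\mathfrak g}$, this circle is nontrivial in $\pi_1(G)$.

Otherwise $\mathfrak l_i$ has rank at least two and only short roots, so $\hat{\mathfrak g}$ has type $C$ or $F$. In these types $\pi_1(G)$ has torsion only for $\mathfrak f_{4(4)}$. There the circle is conjugate in $\hat G$ to $\alpha^\vee$. Once moved into a maximal torus of $K$, it is therefore the coroot of a short root.

In standard coordinates for $\mathfrak k=\mathfrak{sp}(3)\oplus\mathfrak{sp}(1)$, the short roots are $\pm x_i\pm x_j$ and $\pm x_i\pm y$. Their coroots are sums of coroots of the compact roots $\pm2x_i,\pm2y$, so they are trivial in $\pi_1(K)$. This gives $b$. ∎

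## 4. Reduction of Theorem C to algebra

Let $f_1,\dots,f_n$ be basic invariants of $K$, restricted to $\mathfrak s$. By Cartan's theorem [GHV, Ch. XI], the differential algebra
$$S^W\otimes{\textstyle\bigwedge}(y_1,\dots,y_n),\qquad dy_j=f_j,$$
is quasi-isomorphic to the de Rham algebra of $K/K_L$. The theorem is stated for connected $K_L$. The quasi-isomorphism is given by Chern–Weil and Chern–Simons forms of the canonical connection, so it commutes with $\pi_0(K_L)$. Taking invariants gives the general case.

We also use the classical criterion that $K/K_L^0$ is formal if and only if $I$ is generated by $m$ elements [GHV, Ch. XI; On, §12].

Number the $f_j$ so that $f_1,\dots,f_k$ generate $I$ minimally. For $j>k$, averaging over $W$ gives $f_j=\sum_{i\le k}a_{ji}f_i$ with $a_{ji}\in S^W$. Replacing $y_j$ by $y_j-\sum a_{ji}y_i$ splits off an exterior algebra with zero differential and Poincaré polynomial $\Lambda(t)$. The other factor is the $W$-invariant part of the Koszul complex of $f_1,\dots,f_k$ over $S$.

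The ideal $I$ has finite codimension. Hence $k\ge m$, and the Koszul homology $H_i$ vanishes for $i>k-m$. The graded traces satisfy
$$\sum_i(-1)^i\operatorname{tr}(w\mid H_i)=\frac{\kappa(t)}{\det(1-tw)}.\tag{3}$$
A class of polynomial degree $e$ in $H_i$ has cohomological degree $2e-i$.

If $k=m$, the Koszul complex maps quasi-isomorphically onto $S/I$, and part 1 of Theorem C follows. If $k=m+1$, then (3) determines the trace on $H_1$ from that on $H_0=S/I$. So it remains to prove two claims.

- **(N)** For nonspecial $\mathfrak h$, the ideal $I$ has $m$ generators of the tabulated degrees.
- **(S)** For special $\mathfrak h$, it has $m+1$ generators of the tabulated degrees and is not a complete intersection. Moreover $\operatorname{tr}(w\mid S/I)=\Phi_{\chi(w)}\Delta_{\chi(w)}/\det(1-tw)$.

Such generating sets are automatically minimal.

We often compute in a ring $S_1=S^{W_0}$ containing the $f_j$, where $W_0$ is a reflection group. Put $B=S_1/(f_1,\dots,f_n)$. Since $S$ is free over $S_1$, the minimal generators are unchanged. If $W$ normalizes $W_0$, then $S$ is equivariantly the tensor product of $S_1$ and the space of $W_0$-harmonic polynomials. The trace formula in (S) therefore follows from
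$$\operatorname{tr}(w\mid S_1)=1/\Delta_{\chi(w)},\qquad\operatorname{tr}(w\mid B)=\Phi_{\chi(w)}.\tag{4}$$

For a tuple $x$, put
$$\mathbf c(x)=\prod(1+x_iT)=\sum c_jT^j,\qquad\mathbf p(x)=\prod(1-x_i^2T^2).$$
An equation between series in $T$ stands for the ideal generated by the coefficients of the difference. For series with constant term $1$, the equations $FF'=FF''=1$ are equivalent to $FF''=1$ and $F'=F''$. Likewise $F^2=1$ is equivalent to $F=1$.

## 5. The classical algebras

The second column of Table 1 is the standard description of the Cartan subalgebras [Su]. Compact algebras, complex algebras and $\mathfrak{su}^*(2n)$ have $\mathfrak s=\mathfrak t$.

For $\mathfrak{sl}(n,\mathbb R)$ with $\mathfrak s\ne\mathfrak t$, the ideal is $\mathbf p(x)=1$.

For $\mathfrak u(p,q)$ it is $\mathbf c(x)\mathbf c(v)=1$, $\mathbf c(u)=\mathbf c(v)$. These are $q+c$ equations in $q+c$ variables. Passing to $\mathfrak{su}(p,q)$ removes one variable and one linear equation. For $\mathfrak{sp}(p,q)$, use the equations for $\mathfrak u(p,q)$ with $\mathbf p$ in place of $\mathbf c$.

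For $\mathfrak{sp}(n,\mathbb R)$ and $\mathfrak{so}^*(2n)$ the ideal is $\mathbf p(x)\mathbf c(u)=1$. Separating even and odd powers of $T$ gives $\mathbf c(u)_{\rm odd}=0$ and $\mathbf p(x)\mathbf c(u)_{\rm even}=1$. These are $b+c$ equations of the stated degrees.

Now let $\mathfrak g=\mathfrak{so}(p,q)$. Under $\mathfrak h$, the space $\mathbb R^{p,q}$ splits into $b$ copies of $\mathbb R^{2,2}$, $c$ positive planes, $d$ negative planes, some hyperbolic planes, and at most one line. So $p\ge q$ forces $c\ge d$.

Put $X=\prod x_i$, $U=\prod u_i$, $V=\prod v_i$. The ideal $I$ is generated by the $m$ equations
$$\mathbf p(x)\mathbf p(v)=1,\qquad\mathbf p(u)=\mathbf p(v),\tag{5}$$
together with the Pfaffian $XV$ if $q=2(b+d)$, and the Pfaffian $XU$ if $p=2(b+c)$.

The generator $XV$ simply replaces the top coefficient $\pm(XV)^2$ in (5). Suppose $p=2(b+c)$. If $b=0$, then $\mathfrak s=\mathfrak t$. If $2b=q$, then $XU$ is a multiple of $XV=X$. This proves (N), and gives the $m+1$ generators in the special case.

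Assume now that $\mathfrak h$ is special. The group $W$ preserves the two sets of weights, so it acts by signed permutations on each of $x,u,v$. Define $\chi$ by $wX=\chi(w)X$. By invariance of the Pfaffians, $U$ also transforms by $\chi$, and so does $V$ when $q$ is even.

Let $C$ be the ring generated by the coefficients of $\mathbf p(x),\mathbf p(u),\mathbf p(v)$. Its quotient by (5) is the cohomology ring $A_{b,d}$ of the Grassmannian of $b$-planes in $\mathbb C^{b+d}$, with Hilbert series $g_{b,d}$. In $A_{b,d}$ we have $X^2V^2=0$. Also $U^2=0$ if $c>d$, and $U^2=V^2$ if $c=d$. Finally,
$$A_{b,d}/(X^2)=A_{b-1,d},\qquad A_{b,d}/(V^2)=A_{b,d-1}\quad(d\ge1).$$

If $q$ is odd, then $c>d$. Take $S_1=C[X,U]$, which is free over $C$ on $1,X,U,XU$. Dividing by (5) and $XU$ gives
$$B=A_{b,d}\oplus XA_{b,d}\oplus UA_{b-1,d}.$$
If $q$ is even, then $d\ge1$. Take $S_1=C[X,U,V]$. Dividing by (5), $XU$ and $XV$ gives
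$$B=A_{b,d}\oplus XA_{b,d-1}\oplus UA_{b-1,d}\oplus VA_{b-1,d}\oplus UVA_{b-1,d}.$$
This proves (4).

In both decompositions, the top classes of the second and of the last summand are killed by every element of positive degree. So $B$ has socle of dimension at least two and is not a complete intersection. This proves (S).

## 6. Exceptional algebras: the nonspecial classes

Start from a maximally compact Cartan subalgebra of $\mathfrak g$. The common kernel in $\mathfrak t$ of any set of strongly orthogonal noncompact imaginary roots is the space $\mathfrak s$ of a Cartan subalgebra, obtained by Cayley transforms.

By [Su], there is at most one conjugacy class for each $m\ge2$, except that there are two for $\mathfrak f_{4(4)}$ with $m=2,3$, for $\mathfrak e_{7(7)}$ with $m=3,4$, and for $\mathfrak e_{8(8)}$ with $m=4$. So it suffices to treat the representatives below. The algebras $\mathfrak g_{2(2)}$ and $\mathfrak e_{6(-26)}$ have only the cases $\mathfrak s=\mathfrak t$ or $m\le1$.

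### 6.1 Two preliminary computations

For four variables with sum zero,
$$\mathbf p(x)=(1+c_2T^2+c_4T^4)^2-c_3^2T^6.\tag{6}$$
So $\mathbf p(x)=1$ is the ideal $(c_2,c_4,c_3^2)$, with degrees $2,4,6$.

Let $\mathfrak t(D_4)\subset\mathfrak t(D_5)\subset\mathfrak t(E_6)\subset\mathfrak t(E_7)$ be the standard inclusions.

**Lemma.** On $\mathfrak t(D_5)$, the ideal generated by the $E_6$-invariants has generators of degrees $2,5,6,8,12$. The ideal generated by the $E_7$-invariants has generators of degrees $2,6,8,10,12$. On $\mathfrak t(D_4)$, both have generators of degrees $2,6,8,12$.

*Proof.* The ring $H^*(E_6/P_1)$ is generated in complex degrees $1,4$, and $H^*(E_7/P_7)$ in degrees $1,5,9$ [CMP, §2]. By Borel's presentation, the basic $E_7$-invariants $h_2,h_6,h_8,h_{12}$, together with two more polynomials $h_5,h_9$, are therefore basic invariants of $E_6$. Likewise $h_2,h_5,h_6,h_8$ and a quartic $\omega$ are basic invariants of $D_5$. Here subscripts denote degrees.

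Modulo $h_2,h_6,h_8$, the $D_5$-invariants form $\mathbb R[\omega,h_5]$. For degree reasons, $h_9$ and $h_{12}$ become scalar multiples of $\omega h_5$ and $\omega^3$. The remaining $E_7$-invariants $h_{10},h_{14},h_{18}$ become scalar multiples of $h_5^2$, $\omega h_5^2$, $\omega^2h_5^2$. Finite codimension forces $h_{10}$ and $h_{12}$ to be nonzero. This gives both claims on $\mathfrak t(D_5)$. On $\mathfrak t(D_4)$ the Pfaffian $h_5$ vanishes. ∎

The kernel of a weight of the 56-dimensional representation of $E_7$ is a copy of $\mathfrak t(E_6)$. The kernel of a weight of a 27-dimensional representation of $E_6$ is a copy of $\mathfrak t(D_5)$.

### 6.2 The algebras $\mathfrak f_{4(-20)}$, $\mathfrak e_{6(6)}$, $\mathfrak f_{4(4)}$

For $\mathfrak f_{4(-20)}$ and $\mathfrak e_{6(6)}$, the algebra $\mathfrak k$ is $\mathfrak{so}(9)$ or $\mathfrak{sp}(4)$. The class $m=3$ is $\sum x_i=0$, and (6) applies. For $\mathfrak e_{6(6)}$ and $m=2$, we have $x=(z_1,-z_1,z_2,-z_2)$, so $I$ is $\mathbf p(z)=1$.

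For $\mathfrak f_{4(4)}$, the ideal is generated by $y^2$ and $\mathbf p(x_1,x_2,x_3)=1$. On the kernel of the short root $x_3-y$ this gives degrees $2,2,4$.

The two classes with $m=2$ are cut out by $x_1+x_2+x_3+y$ together with either $x_1-x_2-x_3+y$ or $x_3-y$. On both, $y^2$ and the Killing form are coprime quadrics in two variables. They generate all forms of degree at least three, and hence generate $I$.

### 6.3 The Hermitian algebras

Here $\mathfrak t=\mathfrak t'\oplus\mathbb R$, and the central coordinate $y$ is a linear invariant. So it suffices to compute on $\mathfrak s\cap\mathfrak t'$, and to add the degree $1$ if $y|_{\mathfrak s}\neq0$.

For $\mathfrak e_{6(-14)}$ and $m=5$, the space $\mathfrak s\cap\mathfrak t'$ is $\sum_1^5x_i=0$ in $\mathfrak t(D_5)$. The Pfaffian is $c_5$, and as in (6) the ideal is $(c_2,c_4,c_5,c_3^2)$. For $m=4$ the space is $x_1=x_2+\dots+x_5=0$, and (6) applies.

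For $\mathfrak e_{7(-25)}$, the space $\mathfrak s\cap\mathfrak t'$ is $\mathfrak t(D_5)$ when $m=6$. When $m=5,4$ it is $\mathfrak t(D_4)$, the Cartan subalgebra of the anisotropic kernel $\mathfrak{so}(8)$. The Lemma applies.

### 6.4 The algebras $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$, $\mathfrak e_{8(-24)}$

Here $\mathfrak k=\mathfrak k'\oplus\mathfrak{su}(2)$, with $\mathfrak k'=\mathfrak{su}(6)$, $\mathfrak{so}(12)$, $\mathfrak e_7$ respectively. Put $\mathfrak t'=\mathfrak t\cap\mathfrak k'$, and let $2y$ be a root of $\mathfrak{su}(2)$. Identify roots with coroots, all of squared length $2$.

There are four orthogonal noncompact roots $\beta_i=\lambda_i+y$. Since $(\beta_i,2y)=1$, we have $2y=\frac12\sum\beta_i$, that is, $\sum\lambda_i=0$. The vectors $\gamma_j=\lambda_1+\lambda_j$, for $j=2,3,4$, are orthogonal roots of $\mathfrak k'$. Moreover $(\beta_i,\gamma_j)$ equals $1$ for $i\in\{1,j\}$ and $-1$ otherwise.

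Let $\mathfrak s_k$ be the common kernel of $\beta_1,\dots,\beta_k$, and put $\mathfrak s_k'=\mathfrak s_k\cap\mathfrak t'$. Then
$$\mathfrak s_2=\mathfrak s_2'\oplus\mathbb R(2y-\gamma_2),\qquad\mathfrak s_3=\mathfrak s_3'\oplus\mathbb R(2y-\gamma_2-\gamma_3+\gamma_4),\qquad\mathfrak s_4=\mathfrak s_3'.$$
For $k=2,3$, the reflections in the $\gamma_j$ that occur here fix $\mathfrak s_k'$. So the invariants of $\mathfrak k'$ are even in the coordinate $y$ along the last summand. Hence $I$ is generated by $y^2$ and the restrictions of these invariants to $\mathfrak s_k'$. It remains to compute on $\mathfrak s_2'$ and $\mathfrak s_3'$.

**For $\mathfrak{su}(6)$**, take $\lambda_1=x_1+x_2+x_3$, $\lambda_2=x_1+x_4+x_5$, $\lambda_3=x_2+x_4+x_6$. On $\mathfrak s_2'$ we have $x_2+x_3=x_4+x_5=\mu$ and $x_1=x_6=-\mu$. With $a=x_2x_3$ and $a'=x_4x_5$, the ideal is
$$(1+\mu T+aT^2)(1+\mu T+a'T^2)=(1-\mu T)^{-2}.$$
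It equals $(a+a'-2\mu^2,\ \mu^3,\ aa')$, with degrees $2,3,4$. On $\mathfrak s_3'$ the weights are $(z,z)$, where $z$ is a triple with sum zero. This gives degrees $2,3$.

**For $\mathfrak{so}(12)$**, the space $\mathfrak s_2'$ is $x_1+x_2=x_3+\dots+x_6=0$. Put $a=x_1^2$, and let the $c_j$ refer to $x_3,\dots,x_6$. The ideal is generated by the Pfaffian $-ac_4$ and by
$$(1+c_2T^2+c_4T^4)^2-c_3^2T^6=(1-aT^2)^{-2}.$$
It equals $(c_2-a,\ c_4-a^2,\ c_3^2,\ a^3)$, with degrees $2,4,6,6$. On $\mathfrak s_3'$ we have $x=(z_1,-z_1,z_2,-z_2,z_3,-z_3)$. This gives degrees $2,4,6$.

**For $\mathfrak e_7$**, we have $\mathfrak s_2'=\mathfrak t(D_5)$ and $\mathfrak s_3'=\mathfrak t(D_4)$, and the Lemma applies.

### 6.5 The algebras $\mathfrak e_{7(7)}$ and $\mathfrak e_{8(8)}$

Here $\mathfrak k=\mathfrak{su}(8)$ or $\mathfrak{so}(16)$. Index the eight coordinates $x_\nu$ by $\nu\in\mathbb F_2^3$. For the characters $\psi$ of $\mathbb F_2^3$, the forms $\frac12\sum\psi(\nu)x_\nu$ are orthogonal noncompact roots; the trivial character is omitted for $\mathfrak e_{7(7)}$. So $\mathfrak s$ may be taken to be the span of a set $A$ of $m$ characters, nontrivial in the case of $\mathfrak e_{7(7)}$. Let $\psi_1,\psi_2,\psi_3$ generate the character group.

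**(a)** Let $A=\{\psi_1,\psi_2\}$, or $\{\psi_1,\psi_2,\psi_3\}$, or (for $\mathfrak e_{8(8)}$) $\{1,\psi_1,\psi_2,\psi_3\}$. The forms $\pm x_\nu$ are the sums $\pm a_1\pm\dots\pm a_m$, so
$$\sum_\nu\cosh(x_\nu T)=8\prod_i\cosh(a_iT).$$
The coefficients of $T^2,T^4,T^6,T^8$ in $\log\cosh T$ are nonzero. Taking logarithms shows that $I$ contains $\sum a_i^{2k}$ for $k\le m$.

All restricted invariants are invariant under signed permutations of the $a_i$. For the Pfaffian this holds because it is invariant up to sign and contains each $a_i^8$ with coefficient $1$. Hence $D=2[m]$.

**(b)** If $A=\psi_3\langle\psi_1,\psi_2\rangle$, then $x=(z,-z)$ with $z\in\mathbb R^4$, and $D=2[4]$. For $\mathfrak e_{7(7)}$ and $A=\{\psi_1,\psi_2,\psi_1\psi_2\}$, we have $x=(z,z)$ with $\sum z_i=0$, and $D=\{2,3,4\}$.

**(c)** Let $A=\langle\psi_1,\psi_2\rangle\cup\{\psi_3\}$, with $1$ removed for $\mathfrak e_{7(7)}$. The $x_\nu$ are $z_i\pm a$ for $1\le i\le4$, with $\sum z_i=0$ for $\mathfrak e_{7(7)}$. We have $\sum e^{x_\nu T}=2\cosh(aT)\sum e^{z_iT}$. So the even power sums of degree at most $8$ give
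$$\sum z_i^2=-4a^2,\quad\sum z_i^4=20a^4,\quad\sum z_i^6=-244a^6,\quad\sum z_i^8=5540a^8 .\tag{7}$$

For $\mathfrak e_{7(7)}$ we also have $\sum z_i^3=0$. The equations of degrees $2,3,4$ reduce the ring of polynomials symmetric in $z$ to $\mathbb R[a]$. They give $\mathbf c(z)=1+2a^2T^2-3a^4T^4$, and hence $\sum z_i^6=-52a^6$. By (7), $a^6\in I$. The equation of degree $5$ is then redundant, since $\mathbf c(z)$ is even. So $D=\{2,3,4,6\}$.

For $\mathfrak e_{8(8)}$, the equations (7) reduce the ring of polynomials symmetric in the $z_i^2$ to $\mathbb R[a]$. By Newton's identities, the elementary symmetric functions of the $z_i^2$ become $-4a^2$, $-2a^4$, $-52a^6$, $-1079a^8$. So the Pfaffian $\prod(z_i^2-a^2)$ becomes $-1024a^8$, and $D=\{2,4,6,8,8\}$.

Representatives with the same $m$ have different weight configurations, so they are not conjugate. This completes the proof of (N).

## 7. Exceptional algebras: the special classes

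None of the eight polynomials $\Phi_{1}$ in the exceptional rows of Table 3 is palindromic. A finite-dimensional graded complete intersection has a palindromic Hilbert series. So it suffices to find $m+1$ generators and to prove (4). Recall that every element of $W$ is induced by an element of the Weyl group $W_K$ preserving $\mathfrak s$.

### 7.1 Corank one

Here $\mathfrak s=\ker\beta$ for a long noncompact root $\beta$, and there are $m+1$ basic invariants. Define $\chi$ by $w\beta=\chi(w)\beta$. Let $W_0$ be the stabilizer of $\beta$ in $W_K$. In the order of Table 3, it is
$$S_3,\quad S_3\times S_3,\quad S_6,\quad W(E_6),\quad S_4\times S_4,\quad S_8 .$$
In the second and fifth cases, an element with $\chi=-1$ exchanges the two blocks of coordinates. In the other cases $-1$ is such an element. This gives $\Delta_\chi$.

We now use hard Lefschetz, as in Amann's construction of nonformal circle bundles [Am]. Let $Y$ be the coadjoint $K$-orbit of $\beta$, of complex dimension $N$. By Borel's presentation, $B=H^*(Y)/(\beta)$, where $\beta$ is a Kähler class. The graded trace on $H^*(Y)$ is $\kappa/((1-\chi t)\Delta_\chi)$.

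Multiplication by $\beta$ into complex degree $k$ is injective for $k\le N/2$ and surjective for $k>N/2$. So the trace on $B$ is the part of $\kappa/\Delta_\chi$ of degree at most $N/2$. The data are:

| $\mathfrak g$ | $N$ | $\kappa/\Delta_\chi$ |
|---|---|---|
| $\mathfrak f_{4(4)}$ | 7 | $(1+\chi t)(1+\chi t^3)(1-t^4)$ |
| $\mathfrak e_{6(2)}$ | 10 | $(1+\chi t)(1+\chi t^2)(1+\chi t^3)(1-t^5)$ |
| $\mathfrak e_{7(-5)}$ | 16 | $(1+\chi t)(1+\chi t^3)(1+\chi t^5)(1-t^8)$ |
| $\mathfrak e_{8(-24)}$ | 28 | $(1+\chi t)(1+\chi t^5)(1+\chi t^9)(1-t^{14})$ |
| $\mathfrak e_{7(7)}$ | 16 | $(1+\chi t^3)(1+\chi t^4)(1-t^5)(1-t^7)/(1-\chi t^2)$ |
| $\mathfrak e_{8(8)}$ | 28 | $(1+\chi t^3)(1+\chi t^5)(1+t^6)(1+\chi t^7)(1-t^8)$ |

Truncating gives the polynomials $\Phi_\chi$ of Table 3.

In the two remaining cases we use a lower bound. Once $m+1$ generators are known, the identity (3) over $S_1$ shows that $\dim B_k$ is at least the coefficient of $t^k$ in $\kappa/\Delta_1$.

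### 7.2 The class $m=5$ of $\mathfrak e_{7(7)}$

Omit $\psi_1,\psi_2$ in §6.5. The coordinates then form four pairs, with sums $\mu,\mu,-\mu,-\mu$ and products $a_1,\dots,a_4$. The first two pairs form one block and the last two another. The stabilizer of $\mathfrak s$ in $W_K$ permutes the pairs and the blocks. Let $\chi=-1$ mean that the blocks are exchanged.

Take $S_1=\mathbb R[\mu,\ a_1+a_2,\ a_1a_2,\ a_3+a_4,\ a_3a_4]$, which has the stated $\Delta_\chi$. The ideal is
$$\prod_{i=1,2}(1+\mu T+a_iT^2)\prod_{i=3,4}(1-\mu T+a_iT^2)=1 .$$
The coefficients of $T^2$ and $T^4$ eliminate two generators, and allow us to write
$$a_1+a_2=\mu^2+\rho,\quad a_3+a_4=\mu^2-\rho,\quad a_1a_2=\tfrac12\rho^2+\eta,\quad a_3a_4=\tfrac12\rho^2-\eta .$$
The generators $\mu,\rho,\eta$ have degrees $1,2,4$ and transform by $\chi$. The coefficients of $T^3,T^5,T^6,T^8$ successively give
$$\mu\rho=0,\qquad\mu\eta=0,\qquad\mu^6=-2\rho\eta,\qquad\rho^4=4\eta^2 .$$

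The quotient is spanned by $1,\mu,\dots,\mu^6,\rho,\dots,\rho^4,\eta$. It vanishes in degree $7$, so the coefficient of $T^7$ is redundant. Since
$$\kappa/\Delta_1=1+t+2t^2+t^3+3t^4+t^5+2t^6-t^7+t^8-\cdots,$$
the spanning set is a basis. This gives $\Phi_\chi$.

### 7.3 The class $m=6$ of $\mathfrak e_{8(8)}$

Omit $1,\psi_1$ in §6.5. The coordinates then form two blocks of four, each with sum zero. The stabilizer of $\mathfrak s$ is generated by permutations within blocks, negation of a block, and exchange of the blocks. Again let $\chi=-1$ mean exchange.

Let $S_1$ be generated by $c_2,c_4,c_3^2$ of both blocks; it has the stated $\Delta_\chi$. For the first block put $a=c_2$, $e=c_4$, $f=2c_2c_4-c_3^2$, and use primes for the second. By (6), the ideal is generated by $ee'$ and $FF'=1$, where
$$F=1+2aT^2+(a^2+2e)T^4+fT^6+e^2T^8 .$$

Put $\rho=e-e'$ and $\eta=f-f'-2a^3$. The coefficients of $T^2,T^4,T^6$ give
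$$a'=-a,\qquad e+e'=a^2,\qquad f+f'=4a\rho .$$
The remaining generators $a,\rho,\eta$ have degrees $2,4,6$ and transform by $\chi$. The Pfaffian $ee'$ and the coefficients of $T^8,T^{10},T^{12}$ successively give
$$\rho^2=a^4,\qquad a\eta=0,\qquad\rho\eta=4a^3\rho,\qquad\eta^2=16a^6 .$$

These imply $a^4\rho=a^7=0$. So the quotient is spanned by $1,a,\dots,a^6,\rho,a\rho,a^2\rho,a^3\rho,\eta$, and the invariant of degree $14$ is redundant. Since
$$\kappa/\Delta_1=1+t^2+2t^4+3t^6+2t^8+2t^{10}+t^{12}-\cdots,$$
the spanning set is a basis. This gives $\Phi_\chi$, and completes the proof of (S) and of Theorem C. ∎

## 8. Proof of Corollary D, and two examples

The algebras listed in Corollary D are exactly those with a special class. For all others, Theorem C(1) applies.

Each listed algebra has a compact Cartan subalgebra, and a special class $\mathfrak h$ obtained from it by one Cayley transform in a long root $\beta$. For $\mathfrak{so}(p,q)$ this is the class $b=1$. Take an orbit in the full flag manifold with $\mathfrak l=\mathfrak h$.

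Let $Q^\vee$ be the coroot lattice and $\sigma$ the conjugation. Then $\pi_0(L)=(Q^\vee)^\sigma/(1+\sigma)Q^\vee$. Here $(Q^\vee)^\sigma=\mathbb Z\beta^\vee$ and $(1+\sigma)\xi=\beta(\xi)\beta^\vee$. The root $\beta$ lies in a subsystem of type $A_2$, so it takes the value $1$ on $Q^\vee$. Thus $L$ is connected, and $M=\hat M$ is not formal. ∎

**Examples.** For the quotient of $E_{8(-24)}$ by a minimal parabolic subgroup, we have $m=4$ and $W=W(D_4)$. Theorem C(1) gives
$$P_M=(1+t^8)(1+t^8+t^{16})(1+t^3)(1+t^{19})(1+t^{27})(1+t^{35}).$$
For the 57-dimensional real flag manifold of $E_{8(8)}$, we have $m=7$ and $W=\{\pm1\}\times S_8$. Theorem C(2) gives
$$P_M=1+t^{12}+t^{20}+t^{24}+t^{39}+t^{43}+t^{47}+t^{51}.$$
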